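\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ta}{\theta}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\bk}{\bar k}
\newcommand{\bq}{\bar q}
\newcommand{\eb}{\bar e}
\newcommand{\fb}{\bar f}
\newcommand{\hb}{\bar h}
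\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf A short proof of the Gaussian presentation\\
of the extended Yangian for $\osp(1|2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Molev and Ragoucy which presents the extended
Yangian for $\osp_{1|2m}$ by its Gaussian generators. The relations are obtained for all
$m$ at once by applying two families of inner derivations to the Gauss decomposition.
Neither the embedding theorem nor the presentation in type $A$ is needed. Completeness of
the relations follows from Weyl group symmetry, which also shows that several of them are
redundant.
\end{abstract}

\section{Introduction}

The \emph{extended Yangian} $\X(\osp_{1|2m})$ was introduced by Arnaudon \emph{et al.}
\cite{aacfr} by means of an $RTT$-relation. Molev and Ragoucy \cite[Thm~5.4]{mr} found
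defining relations for the generators which come from the Gauss decomposition of its
generator matrix, and deduced from them a Drinfeld-type presentation of the Yangian.
The purpose of this paper is to give a simpler proof of their theorem
(Theorem~\ref{thm:main}).

The proof in \cite{mr} follows the plan developed for the classical Lie algebras in
\cite{bk} and \cite{jlm}, and for $\osp_{N|2m}$ with $N\geqslant3$ in \cite{m}. Some
relations are imported from type $A$. Others are computed in $\X(\osp_{1|2})$, studied
earlier in \cite{acfr}, and in $\X(\osp_{1|4})$, and are carried to higher rank by the
\emph{embedding theorem} of \cite{m}. To prove completeness, one constructs all root
vectors in the abstract algebra and finds the leading terms of their brackets by several
nested inductions. The independent work of Frassek and Tsymbaliuk \cite{ft}, which covers
arbitrary parity sequences, also proceeds by reduction to type $A$ and to low rank.
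A more conceptual proof of the embedding theorem was recently given by Hong and
Tsymbaliuk \cite{ht}.

We use no rank reduction, no results in type $A$ and no construction of root vectors.
Expanding the $RTT$-relation to second order in one variable gives the action of certain
inner derivations on the generator matrix. Separating triangular parts then gives their
action on the Gauss factors (Propositions~\ref{prop:zero} and~\ref{prop:shift}), and all
the relations follow from these two statements. For completeness, we map the Lie
superalgebra generated by the leading terms onto the current superalgebra. The set of
weights of the kernel is stable under the Weyl group and contains no multiple of a simple
root, which forces it to be empty. This argument uses only some of the relations
(Corollary~\ref{cor:short}). The only facts about the extended Yangian that we quote are
the Poincar\'e--Birkhoff--Witt theorem for its $RTT$ presentation and the transposition
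anti-automorphism. Both are also inputs in \cite{mr}.

Several of the ideas are borrowed. The shift operators of Section~\ref{subsec:shift}, and
the use of Cartan elements to propagate the Serre relations, go back to
Levendorski\u\i~\cite{l}. The closest precedent for Proposition~\ref{prop:shift} is the
work of Gautam, Toledano Laredo and Wendlandt \cite{gtlw}. Starting from the Drinfeld
presentation, they determine the triangular factors of the universal $R$-matrix from an
intertwining equation for these shift operators; we go in the opposite direction.
Writing currents, and conjugation by Cartan currents, as functions of a shift operator is
a familiar device; cf.\ \cite{gtl}, \cite{gtlw}. The passage to associated graded algebras
is as in \cite{bk}. The Weyl group argument is adapted from Serre's proof of his
presentation theorem \cite{s}; cf.\ \cite{mry} for toroidal Lie algebras.

\section{Definitions and preliminaries}

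Fix $m\geqslant1$. For $1\leqslant i\leqslant 2m+1$ put $i'=2m+2-i$. Let $\bi=0$ for
$i=m+1$ and $\bi=1$ otherwise, and let $\ta_i=1$ for $i\leqslant m+1$ and $\ta_i=-1$
otherwise. Thus $\ta_{i'}=(-1)^{\bi}\ta_i$. Set $\ka=-m-1/2$. Brackets stand for
super-commutators.

The superalgebra $\X=\X(\osp_{1|2m})$ has generators $t_{ij}^{(r)}$, $r\geqslant1$, of
parity $\bi+\bj$. In terms of the series $t_{ij}(u)=\de_{ij}+\sum_r t_{ij}^{(r)}u^{-r}$,
its defining $RTT$-relation reads
\begin{align}
[t_{ij}(u),t_{kl}(v)]&=\frac{(-1)^{\bi\bj+\bi\bk+\bj\bk}}{u-v}
\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big)\nonumber\\
&\quad-\frac{\de_{ki'}}{u-v-\ka}\sum_q(-1)^{\bi+\bi\bj+\bj\bq}\,\ta_i\ta_q\,
t_{qj}(u)t_{q'l}(v)\label{rtt}\\
&\quad+\frac{\de_{lj'}}{u-v-\ka}\sum_q(-1)^{\bi\bk+\bj\bk+\bi\bq}\,\ta_{j'}\ta_{q'}\,
t_{kq'}(v)t_{iq}(u).\nonumber
\end{align}
The map $\tau:t_{ij}(u)\mapsto(-1)^{\bi\bj+\bj}\,t_{ji}(u)$ is an anti-automorphism of
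$\X$ in the super sense: it reverses products, with a minus sign when two odd elements are
interchanged \cite[Sec.~2]{m}. In particular, $\tau[a,b]=-[\tau a,\tau b]$.

We realize $\osp_{1|2m}$ as the span of the elements
$\mathsf F_{ij}=\mathsf E_{ij}-(-1)^{\bi\bj+\bi}\ta_i\ta_j\,\mathsf E_{j'i'}$, where the
$\mathsf E_{ij}$ form the standard basis of $\mathfrak{gl}_{1|2m}$. Its roots are
$\pm\ve_i\pm\ve_j$ $(i\ne j)$, $\pm\ve_i$ and $\pm2\ve_i$, where $1\leqslant i,j\leqslant m$
and $(\ve_i,\ve_j)=-\de_{ij}$. With the convention $\ve_{m+1}=0$, the simple roots are
$\al_i=\ve_i-\ve_{i+1}$ for $1\leqslant i\leqslant m$. Put
$c_{ij}=(1+\de_{im})(\al_i,\al_j)$.

Let $\agot=\osp_{1|2m}\oplus\CC\zeta$ with $\zeta$ even and central, and filter $\X$ by
$\deg t_{ij}^{(r)}=r-1$. The \emph{Poincar\'e--Birkhoff--Witt theorem} (see
\cite{aacfr}, \cite[Sec.~2]{m} and \cite[Prop.~3.29, Cor.~3.34]{ft}) asserts that there is
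an isomorphism
\begin{equation}\label{pbw}
\gr\X\cong\U(\agot[z]),\qquad
\bar t_{ij}^{\,(r)}\mapsto\big((-1)^{\bi}\,\mathsf F_{ij}+\de_{ij}\zeta\big)z^{r-1}.
\end{equation}
In particular, the elements of degree zero in $\X$ form a copy of $\U(\agot)$, and
\begin{equation}\label{sym}
t^{(1)}_{(p+1)',p'}=-t^{(1)}_{p,p+1}\qquad\text{for}\quad 1\leqslant p\leqslant m.
\end{equation}

For a series $g(u)=\sum_{r\geqslant0}g^{(r)}u^{-r}$ we will use the expansion
\begin{equation}\label{dd}
\frac{g(u)-g(v)}{u-v}=-\sum_{r,s\geqslant1}g^{(r+s-1)}u^{-r}v^{-s}.
\end{equation}

\section{Gaussian generators}

Matrices over $\X$ are multiplied by the ordinary rule, without signs, and an element of
$\X$ is identified with the corresponding multiple of the identity matrix. The matrix
$T(u)=[t_{ij}(u)]$ factors uniquely as
\[
T(u)=F(u)H(u)E(u),
\]
where $F(u)=[f_{ij}(u)]$ is lower unitriangular, $H(u)=\operatorname{diag}[h_i(u)]$, and
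$E(u)=[e_{ij}(u)]$ is upper unitriangular. A superscript $(r)$ denotes the coefficient of
$u^{-r}$. For $1\leqslant i\leqslant m$ put
\[
e_i(u)=e_{i,i+1}(u),\quad f_i(u)=f_{i+1,i}(u),\quad k_i(u)=h_i(u)^{-1}h_{i+1}(u),\quad
x_i=e_i^{(1)}=t_{i,i+1}^{(1)}.
\]
Apply $\tau$ to $t_{ij}=\sum_kf_{ik}h_ke_{kj}$. By uniqueness of the factorization, $\tau$
fixes each $h_i(u)$ and takes $e_{ij}(u)$ to $(-1)^{\bi\bj+\bj}f_{ji}(u)$. In particular,
\begin{equation}\label{tau}
\tau:\quad h_i(u)\mapsto h_i(u),\qquad e_i(u)\mapsto f_i(u),\qquad
e_{mm'}(u)\mapsto f_{m'm}(u).
\end{equation}

From now on, an omitted argument of a series is $v$. Let $I_{kl}$ be the matrix units, and
set
\[
A_{pq}=I_{pq}-I_{q'p'},\qquad A_i=A_{i+1,i}\quad(1\leqslant i\leqslant m).
\]
The nonzero entries of $A_i$ lie immediately below the diagonal.

\subsection{Commutators with generators of degree zero}

Expand \eqref{rtt} in powers of $u^{-1}$. For $p,q\leqslant m$ the coefficient of $u^{-1}$
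gives
\begin{equation}\label{one}
[t^{(1)}_{pq},t_{kl}]
=\de_{lp}t_{kq}-\de_{lq'}t_{kp'}-\de_{kq}t_{pl}+\de_{kp'}t_{q'l}=[T,A_{qp}]_{kl}.
\end{equation}
For $(p,q)=(m,m+1)$ it gives the same formula, except that the right hand side changes sign
when $k=m+1$. To absorb this sign, define derivations of the matrix algebra by
\[
\partial_iM=\hat x_iM-M\hat x_i,\qquad \hat x_i=x_i\,(1-2\de_{im}I_{m+1,m+1}).
\]
If each entry $M_{kl}$ has parity $\bk+\bar l$, then $(\partial_iM)_{kl}=[x_i,M_{kl}]$,
except for a change of sign when $(i,k)=(m,m+1)$. Hence $\partial_iT=[T,A_i]$ for all $i$.

\begin{prop}\label{prop:zero}
For $1\leqslant i\leqslant m$ we have
\[
\partial_i(HE)=H\,[E,A_i]\qquad\text{and}\qquad \partial_iF=FHA_iH^{-1}-A_iF.
\]
\end{prop}

\begin{proof}
Multiply $\partial_iT=[T,A_i]$ by $F^{-1}$ on the left and by $E^{-1}$ on the right:
\[
F^{-1}(\partial_iF)H+\partial_i(HE)E^{-1}=\big(HA_i-F^{-1}A_iFH\big)+H[E,A_i]E^{-1}.
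\]
On each side the first summand is strictly lower triangular. The second is upper
triangular, because $[E,A_i]=[E-1,A_i]$. So the summands agree separately.
\end{proof}

In entries, the first identity says that
\begin{equation}\label{entries}
\begin{gathered}
(\partial_iH)_{kk}=h_k\,[E,A_i]_{kk},\qquad
(\partial_iE)_{kl}=[E,A_i]_{kl}-[E,A_i]_{kk}\,e_{kl},\\[0.2em]
\text{where}\quad
[E,A_i]_{kl}=\de_{li}\,e_{k,i+1}-\de_{l,(i+1)'}\,e_{ki'}
-\de_{k,i+1}\,e_{il}+\de_{ki'}\,e_{(i+1)',l}.
\end{gathered}
\end{equation}
We record the following cases. In the first line $i\leqslant m+1$ and
$(i,j)\ne(m+1,m)$, and in the second line $i<m$:
\begin{align}
h_i^{-1}x_jh_i&=x_j-(\ve_i,\al_j)\,e_j,&
h_{m+1}^{-1}x_mh_{m+1}&=x_m+e_m+e_{m+1,m'},\label{xh}\\
[x_i,e_{i+1}]&=e_ie_{i+1}-e_{i,i+2},& [x_{i+1},e_i]&=e_{i,i+2},\label{xadj}\\
[x_i,e_i]&=-e_i^2-\de_{im}e_{mm'},& [x_m,e_{mm'}]&=-e_me_{mm'}.\label{xe}
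\end{align}
The $(j+1,j)$ entry of the second identity of the proposition gives
\begin{equation}\label{xf}
[x_i,f_j]=\de_{ij}(-1)^{\overline{i+1}}\big(1-h_{i+1}h_i^{-1}\big).
\end{equation}

\subsection{Shift operators}\label{subsec:shift}

For $1\leqslant p\leqslant m$ define an even derivation $D_p$ of $\X$ by
\[
D_p(y)=[y,d_p],\qquad
d_p=t_{pp}^{(2)}+\tfrac12t_{pp}^{(1)}-\tfrac12\big(t_{pp}^{(1)}\big)^2
-\sum_{q<p}t_{pq}^{(1)}t_{qp}^{(1)}.
\]
Since $\tau$ fixes $d_p$, we have $\tau D_p=-D_p\tau$. Introduce the diagonal matrix
\[
\La_p=v\,I_{pp}-(v+\ka+p)\,I_{p'p'}-\sum_{q<p}I_{qq}.
\]

\begin{prop}\label{prop:shift}
We have $D_pH=0$ and $D_pE=[\La_p,E]-E\,[A_{pp},E^{(1)}]$.
\end{prop}

\begin{proof}
For $i=j=p$ relation \eqref{rtt} takes the form
\begin{align*}
[t_{pp}(u),T]&=T\sum_qt_{pq}(u)\Big(\frac{I_{pq}}{u-v}-\frac{\ta_qI_{q'p'}}{u-v-\ka}\Big)\\
&\quad-\sum_qt_{qp}(u)\Big(\frac{I_{qp}}{u-v}+\frac{\ta_{q'}I_{p'q'}}{u-v-\ka}\Big)T.
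\end{align*}
Take the coefficient of $u^{-2}$ and work modulo expressions $TN^+-N^-T$, where $N^+$ and
$N^-$ are strictly upper and strictly lower triangular matrices over $\X$, independent of
$v$. The terms with $q>p$ drop out. For $q<p$ the matrix $A_{qp}$ is strictly upper and
$A_{pq}$ is strictly lower triangular, so that
\[
[t_{pp}^{(2)},T]\equiv\Big[T,\ vI_{pp}-(v+\ka)I_{p'p'}+t_{pp}^{(1)}A_{pp}
+\sum_{q<p}\big(t_{pq}^{(1)}A_{pq}+t_{qp}^{(1)}A_{qp}\big)\Big].
\]
By \eqref{one}, for $q\leqslant p$ the matrices $t_{pq}^{(1)}+A_{qp}$ and
$t_{qp}^{(1)}+A_{pq}$ commute with $T$. So does their product, which means that
\[
[t_{pq}^{(1)}t_{qp}^{(1)},T]
=\big[T,\ t_{pq}^{(1)}A_{pq}+t_{qp}^{(1)}A_{qp}+I_{qq}+I_{p'p'}\big].
\]
Together with $[t_{pp}^{(1)},T]=[T,A_{pp}]$, these formulas give
$[d_p,T]\equiv[T,\La_p]$. Thus $D_pT=(\La_p+N^-)T-T(\La_p+N^+)$ for some $N^\pm$ as above,
and hence
\[
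F^{-1}(D_pF)H+D_pH+H(D_pE)E^{-1}=F^{-1}(\La_p+N^-)FH-HE(\La_p+N^+)E^{-1}.
\]
The diagonal part gives $D_pH=\La_pH-H\La_p=0$. The strictly upper triangular part gives
$D_pE=[\La_p,E]-EN^+$, and the coefficient of $v^0$ in this equation shows that
$N^+=[A_{pp},E^{(1)}]$.
\end{proof}

\begin{cor}\label{cor:shift}
For $1\leqslant j,p\leqslant m$ and $r\geqslant1$ we have
\begin{align}
D_p\,e_j^{(r)}&=-(\ve_p,\al_j)\,e_j^{(r+1)}-\de_{j,p-1}\,e_j^{(r)},\label{De}\\
D_m\,e_{mm'}(v)&=(2v-\tfrac12)\,e_{mm'}(v)+e_m(v)\,x_m-2e_{mm'}^{(1)},\label{Dlong}\\
e_{(p+1)',p'}(v)&=-e_p(v+\ka+p).\label{mirror}
\end{align}
\end{cor}

\begin{proof}
The first two formulas are the $(j,j+1)$ and $(m,m')$ entries of the formula for $D_pE$;
for the second we use \eqref{sym}. In particular, $(v-D_p)\,e_p(v)=x_p$. The
$((p+1)',p')$ entry reads $(v+\ka+p-D_p)\,e_{(p+1)',p'}(v)=-x_p$. This proves
\eqref{mirror}, since $v+\ka+p-D_p$ is injective on $\X[[v^{-1}]]$.
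\end{proof}

\section{Drinfeld-type presentation}

Write $e_i^\circ(u)=e_i(u)-e_i^{(1)}u^{-1}$ and $f_i^\circ(u)=f_i(u)-f_i^{(1)}u^{-1}$.
The following is \cite[Thm~5.4]{mr}; its case $m=1$ is \cite[Thm~4.1]{mr}.

\begin{thm}\label{thm:main}
The superalgebra $\X(\osp_{1|2m})$ has a presentation whose generators are the coefficients
of $h_i(u)$ $(1\leqslant i\leqslant m+1)$, of $e_i(u)$ and $f_i(u)$
$(1\leqslant i\leqslant m)$, and of $e_{mm'}(u)$ and $f_{m'm}(u)$, and whose relations are
as follows. For all $i,j$,
\begin{align}
[h_i(u),h_j(v)]&=0,\label{hh}\\
[e_i(u),f_j(v)]&=\de_{ij}(-1)^{\overline{i+1}}\,\frac{k_i(u)-k_i(v)}{u-v}.\label{ef}
\end{align}
For $(i,j)\ne(m+1,m)$,
\begin{equation}\label{he}
\begin{aligned}
{}[h_i(u),e_j(v)]&=-(\ve_i,\al_j)\,h_i(u)\,\frac{e_j(u)-e_j(v)}{u-v},\\
[h_i(u),f_j(v)]&=(\ve_i,\al_j)\,\frac{f_j(u)-f_j(v)}{u-v}\,h_i(u),
\end{aligned}
\end{equation}
and for the remaining pair,
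\begin{equation}\label{hem}
\begin{aligned}
{}[h_{m+1}(u),e_m(v)]&=h_{m+1}(u)\Big(\frac{e_m(u)-e_m(v)}{u-v}
-\frac{e_m(u-1/2)-e_m(v)}{u-v-1/2}\Big),\\
[h_{m+1}(u),f_m(v)]&=\Big(\frac{f_m(u-1/2)-f_m(v)}{u-v-1/2}
-\frac{f_m(u)-f_m(v)}{u-v}\Big)h_{m+1}(u).
\end{aligned}
\end{equation}
For $i<m$,
\begin{equation}\label{ee}
[e_i(u),e_i(v)]=-\frac{(e_i(u)-e_i(v))^2}{u-v},\qquad
[f_i(u),f_i(v)]=\frac{(f_i(u)-f_i(v))^2}{u-v}.
\end{equation}
For the odd simple root,
\begin{equation}\label{eem}
\begin{aligned}
{}[e_m(u),e_m(v)]&=\frac{e_m(u)^2+e_{mm'}(u)-e_m(v)^2-e_{mm'}(v)}{u-v}\\
&\quad+\frac{e_m(u)e_m(v)-e_m(v)e_m(u)}{2(u-v)}-\frac{(e_m(u)-e_m(v))^2}{2(u-v)^2},\\
[f_m(u),f_m(v)]&=\frac{f_m(u)^2-f_{m'm}(u)-f_m(v)^2+f_{m'm}(v)}{u-v}\\
&\quad-\frac{f_m(u)f_m(v)-f_m(v)f_m(u)}{2(u-v)}-\frac{(f_m(u)-f_m(v))^2}{2(u-v)^2},
\end{aligned}
\end{equation}
and
\begin{equation}\label{cubic}
\begin{aligned}
&[e_m(u),e_{mm'}(v)]=-\frac{(e_m(u)-e_m(v))(e_{mm'}(u)-e_{mm'}(v))}{u-v}\\
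&\qquad-\frac{e_m(u+1/2)-e_m(v)}{u-v+1/2}\,e_m(u)^2
-\frac{e_{mm'}(u+1/2)-e_{mm'}(v)}{u-v+1/2}\,e_m(u),\\
&[f_m(u),f_{m'm}(v)]=\frac{(f_{m'm}(u)-f_{m'm}(v))(f_m(u)-f_m(v))}{u-v}\\
&\qquad-f_m(u)^2\,\frac{f_m(u+1/2)-f_m(v)}{u-v+1/2}
+f_m(u)\,\frac{f_{m'm}(u+1/2)-f_{m'm}(v)}{u-v+1/2}.
\end{aligned}
\end{equation}
For $i<j$,
\begin{equation}\label{eiej}
\begin{aligned}
u[e_i^\circ(u),e_j(v)]-v[e_i(u),e_j^\circ(v)]&=-(\al_i,\al_j)\,e_i(u)e_j(v),\\
u[f_i^\circ(u),f_j(v)]-v[f_i(u),f_j^\circ(v)]&=(\al_i,\al_j)\,f_j(v)f_i(u).
\end{aligned}
\end{equation}
If $m\geqslant2$,
\begin{equation}\label{extra}
\begin{aligned}
&[e_{m-1}^{(1)},e_{mm'}(v)]=e_{m-1}(v)e_{mm'}(v)+e_{mm'}(v)e_{m-1}(v-3/2)\\
&\qquad+e_m(v)[e_m^{(1)},e_{m-1}(v-3/2)]
-\tfrac12[e_{mm'}^{(1)},e_{m-1}(v)+e_{m-1}(v-3/2)],\\
&[f_{m-1}^{(1)},f_{m'm}(v)]=-f_{m'm}(v)f_{m-1}(v)-f_{m-1}(v-3/2)f_{m'm}(v)\\
&\qquad-[f_m^{(1)},f_{m-1}(v-3/2)]f_m(v)
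-\tfrac12[f_{m'm}^{(1)},f_{m-1}(v)+f_{m-1}(v-3/2)].
\end{aligned}
\end{equation}
For $i\ne j$ and $k=1+c_{ij}$,
\begin{equation}\label{serre}
\begin{aligned}
\sum_{\sigma\in\mathfrak S_k}
[e_i(u_{\sigma(1)}),[e_i(u_{\sigma(2)}),\dots,[e_i(u_{\sigma(k)}),e_j(v)]\dots]]&=0,\\
\sum_{\sigma\in\mathfrak S_k}
[f_i(u_{\sigma(1)}),[f_i(u_{\sigma(2)}),\dots,[f_i(u_{\sigma(k)}),f_j(v)]\dots]]&=0.
\end{aligned}
\end{equation}
\end{thm}

We show in Section~\ref{subsec:rel} that these relations hold in $\X$, and in
Section~\ref{subsec:compl} that they define it.

\subsection{Relations in the extended Yangian}\label{subsec:rel}

In each of the pairs \eqref{he}--\eqref{serre}, the second relation is the image of the
first under $\tau$, by \eqref{tau}. So we only consider the first.

\paragraph{Relations \eqref{he} and \eqref{hem}.}
For $P\in\CC[z]$ set $e_j\an P=P(D_j)\,x_j$ and $f_j\an P=\tau(e_j\an P)$. Extend this
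notation to series in $u^{-1},v^{-1}$ with coefficients in $\CC[z]$. By \eqref{De} we have
$e_j\an{z^r}=e_j^{(r+1)}$, and so $e_j(u)=e_j\an{(u-z)^{-1}}$. Put
\[
\ga_{ij}(w)=1-\frac{(\ve_i,\al_j)}{w}\quad\text{for }(i,j)\ne(m+1,m),\qquad
\ga_{m+1,m}(w)=1+\frac1w-\frac1{w-1/2}.
\]
Then
\begin{equation}\label{conj}
h_i(u)^{-1}\,e_j\an P\,h_i(u)=e_j\an{\ga_{ij}(u-z)\,P}.
\end{equation}
Indeed, for $P=1$ this is \eqref{xh} combined with \eqref{mirror} for $p=m$. The general
case follows by applying $P(D_j)$, because $D_jh_i(u)=0$. Taking $P=(v-z)^{-1}$ and using
\[
e_j\an{(u-z)^{-1}(v-z)^{-1}}=-\frac{e_j(u)-e_j(v)}{u-v},
\]
we get \eqref{he} and \eqref{hem}.

\paragraph{Relations \eqref{hh} and \eqref{ef}.}
Let $\tilde k_i(u)=h_{i+1}(u)h_i(u)^{-1}$. We claim that
\begin{equation}\label{efmodes}
[e_i^{(r)},f_j^{(s)}]=-\de_{ij}(-1)^{\overline{i+1}}\,\tilde k_i^{(r+s-1)}.
\end{equation}
For $r=1$ this is \eqref{xf}. To pass from $r$ to $r+1$, apply $D_i$. It kills the right
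hand side, so that $[e_i^{(r+1)},f_j^{(s)}]=[e_i^{(r)},\tau(D_ie_j^{(s)})]$. By \eqref{De},
the element $\tau(D_ie_j^{(s)})$ is a linear combination of coefficients of $f_j(v)$, and
it equals $f_i^{(s+1)}$ when $j=i$. The claim follows.

Consequently, $[e_j\an P,f_j\an Q]$ depends only on the product $PQ$. By \eqref{conj} and
its image under $\tau$, the conjugation $y\mapsto h_i(u)^{-1}y\,h_i(u)$ multiplies $P$ by
$\ga_{ij}(u-z)$ and divides $Q$ by the same series. Hence every $h_i(u)$ commutes with
every $\tilde k_j(v)$. Also, $h_1(u)=t_{11}(u)$ commutes with $h_1(v)$ by \eqref{rtt}.
Since $h_j=\tilde k_{j-1}\cdots\tilde k_1h_1$, relation \eqref{hh} follows first for $i=1$
and then for all $i$. Thus $\tilde k_i(u)=k_i(u)$, and \eqref{efmodes} is \eqref{ef} by
\eqref{dd}.

\paragraph{Relations \eqref{serre}.}
Let $J$ be the kernel of the linear map $\CC[z_0,z_1,\dots,z_k]\to\X$ given by
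\[
z_0^{s}z_1^{r_1}\cdots z_k^{r_k}\mapsto
[e_i\an{z^{r_1}},[\dots,[e_i\an{z^{r_k}},e_j\an{z^s}]\dots]].
\]
We must show that $J$ contains all polynomials symmetric in $z_1,\dots,z_k$. It contains
$1$ by the degree zero part of \eqref{pbw}, since $k\al_i+\al_j$ is neither a root nor
zero. So $J$ contains the algebra $R=\{g\mid gJ\subset J\}$ of its polynomial multipliers.

By \eqref{De} and the linear independence of $\al_i$ and $\al_j$, some linear combination
of the $D_p$ acts on the above brackets as multiplication by $z_0$ plus a constant. Hence
$z_0\in R$. Conjugating by $h_i(u)$ and using \eqref{conj}, we see that $R$ contains the
coefficients of $\ga_{ij}(u-z_0)\prod_{a=1}^k(1+(u-z_a)^{-1})$, and therefore those of
\[
\sum_{a=1}^k\log\big(1+(u-z_a)^{-1}\big).
\]
Here the coefficient of $u^{-r-1}$ is $z_1^r+\dots+z_k^r$ plus a linear combination of
lower power sums. So $R$ contains $z_0$ and all the power sums, as required.

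\paragraph{Relations \eqref{eiej}.}
For $j>i+1$ they follow from \eqref{serre} with $k=1$. For $j=i+1$ they say that the
elements
\[
Z_{rs}=[e_i^{(r+1)},e_j^{(s)}]-[e_i^{(r)},e_j^{(s+1)}]+e_i^{(r)}e_j^{(s)},\qquad
r,s\geqslant1,
\]
vanish. Adding the two formulas \eqref{xadj} and taking the coefficient of $v^{-2}$ gives
$Z_{11}=0$. By \eqref{De} we have $D_iZ_{rs}=Z_{r+1,s}$ and
$(D_i+D_j+1)Z_{rs}=Z_{r,s+1}$, so all the $Z_{rs}$ are zero.

\paragraph{Relations \eqref{ee}, \eqref{eem} and \eqref{cubic}.}
We use the following uniqueness statement.

\begin{lem}\label{lem:unique}
Let $Z\in\X[[u^{-1},v^{-1}]][u,v]$ and $\mu,\nu\in\CC$ with $\mu\ne0$. If
$(D_i-u-\mu v-\nu)Z$ does not depend on $v$, then $Z=0$.
\end{lem}

\begin{proof}
Otherwise, let $Z_0$ be the nonzero homogeneous component of $Z$ of highest total degree in
$u,v$; it is a Laurent polynomial. The highest component of $(D_i-u-\mu v-\nu)Z$ is then
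$-(u+\mu v)Z_0$, which involves at least two different powers of $v$.
\end{proof}

Fix $i$ and abbreviate
\[
x=x_i,\quad a=e_i(u),\quad b=e_i(v),\quad w=u-v,\quad \nabla=D_i-u-v,\quad
S=[a,b]+\frac{(a-b)^2}{w}.
\]
Since $D_ia=ua-x$ and $D_ib=vb-x$, we have $\nabla\big((a-b)^2\big)=w(a^2-b^2)$ and
\[
\nabla S=-[x,b]-[a,x]+a^2-b^2.
\]
If $i<m$, this is zero by \eqref{xe}. Lemma~\ref{lem:unique} gives $S=0$, which is
\eqref{ee}.

Now let $i=m$, and put $U=e_{mm'}(u)$ and $V=e_{mm'}(v)$. The elements $x,a,b$ are odd, and
\eqref{xe} gives $xa+ax=-U-a^2$ and $\nabla S=U+V+2a^2$. Using \eqref{Dlong}, we find
\begin{align*}
\nabla(U-V)&=(w-\tfrac12)U+(w+\tfrac12)V+(a-b)x,\\
\nabla(2a^2-ba)&=2wa^2+2(U+a^2)+xa+bx.
\end{align*}
The right hand sides add up to $(w+\frac12)\nabla S$. By Lemma~\ref{lem:unique},
\begin{equation}\label{S}
(w+\tfrac12)\,S=U+2a^2-V-ba.
\end{equation}
Subtracting $\frac12[a,b]+(1+\frac1{2w})(a-b)^2$ from both sides and dividing by $w$ gives
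\eqref{eem}.

Setting $v=u+1/2$ in \eqref{S} shows that $U+2a^2=e_{mm'}(u+1/2)+e_m(u+1/2)\,a$. By
\eqref{S} again, the last two terms of the first relation in \eqref{cubic} therefore add up
to $-Sa$. So this relation states that
\begin{equation}\label{three}
[a,V]+\frac{(a-b)(U-V)}{w}+Sa=0.
\end{equation}
Apply $\nabla'=D_m-u-2v+\frac12$ to each summand, and write $\equiv$ for equality modulo
series independent of $v$. By \eqref{xe}, \eqref{Dlong} and \eqref{S},
\begin{align*}
\nabla'[a,V]&\equiv-[x,V]+abx-bxa=b(U+V)+[a,b]\,x+ba^2,\\
\nabla'\,\frac{(a-b)(U-V)}{w}&=b(U-V)+2(a-b)U+\frac{(a-b)^2}{w}\,x\\
&\equiv-b(U+V)+\frac{(a-b)^2}{w}\,x,\\
\nabla'(Sa)&=\big(\nabla S+(w+\tfrac12)S\big)a-Sx\equiv-ba^2-Sx.
\end{align*}
The three results add up to zero, so \eqref{three} follows from Lemma~\ref{lem:unique}.

\paragraph{Relations \eqref{extra}.}
Put $n=m-1$ and $x=x_m$. Formula \eqref{entries} with $i=n$ gives
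\begin{equation}\label{xn}
[x_n,e_{mm'}]=e_ne_{mm'}-e_{nm'}-e_{mn'}.
\end{equation}
As in \cite[Sec.~5.1]{mr}, it remains to eliminate the last two terms. We do this by using
\eqref{entries} with $i=m$. First, $[x^2,e_n]=[x,e_{n,m+1}]=-e_{nm'}$. Next, with
$y=e_{m'n'}$ and $g=e_{m+1,m'}$ we have
\[
[x,y]=e_{m+1,n'}-gy,\qquad
[x,e_{m+1,l}]=e_{ml}-(e_m+g)\,e_{m+1,l}\quad\text{for }l=m',n'.
\]
Hence $[x^2,y]=[x,[x,y]]=e_{mn'}-e_{mm'}\,y-e_m[x,y]$, and \eqref{xn} becomes
\[
[x_n,e_{mm'}]=e_ne_{mm'}-e_{mm'}\,y-e_m[x,y]+[x^2,e_n-y].
\]
This is \eqref{extra}, because $y=-e_n(v-3/2)$ by \eqref{mirror} and
$x^2=-\frac12e_{mm'}^{(1)}$ by \eqref{xe}.

\subsection{Completeness of the relations}\label{subsec:compl}

Let $\wh\X$ be the superalgebra defined by the presentation in Theorem~\ref{thm:main}. We
have obtained a homomorphism $\varphi:\wh\X\to\X$. Filter $\wh\X$ by giving degree $r-1$ to
each generator with superscript $(r)$, and mark by a bar its class in the component of
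degree $r-1$ of $\gr\wh\X$. In $\X$ the elements $h_i^{(r)}$, $e_{ij}^{(r)}$,
$f_{ji}^{(r)}$ differ from $t_{ii}^{(r)}$, $t_{ij}^{(r)}$, $t_{ji}^{(r)}$ by terms of lower
degree. So $\varphi$ respects the filtrations, and it suffices to prove that $\gr\varphi$
is bijective.

Let $L\subset\gr\wh\X$ be the Lie superalgebra generated by the barred generators. By
\eqref{pbw}, their images under $\gr\varphi$ are linearly independent elements of
$\agot[z]$ which generate it. Thus $\gr\varphi$ restricts to a surjection $L\to\agot[z]$;
let $K$ be its kernel. If $K=0$, then the composition
\[
\U(L)\longrightarrow\gr\wh\X\xrightarrow{\ \gr\varphi\ }\U(\agot[z])
\]
is bijective. The first arrow is surjective, so $\gr\varphi$ is then bijective too. It
remains to prove that $K=0$.

\paragraph{Leading terms.}
Take the coefficients of $u^{-r}v^{-s}$ in \eqref{hh}--\eqref{cubic} modulo terms of degree
less than $r+s-2$. On the right hand sides, products of two or more generators and shifts
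of arguments contribute only in lower degree. Using \eqref{dd}, we obtain for all $i,j$
\begin{equation}\label{lead}
\begin{gathered}
{}[\hb_i^{(r)},\hb_j^{(s)}]=0,\qquad
[\eb_i^{(r)},\fb_j^{(s)}]
=\de_{ij}(-1)^{\overline{i+1}}\big(\hb_i^{(r+s-1)}-\hb_{i+1}^{(r+s-1)}\big),\\
[\hb_i^{(r)},\eb_j^{(s)}]=(\ve_i,\al_j)\,\eb_j^{(r+s-1)},\qquad
[\hb_i^{(r)},\fb_j^{(s)}]=-(\ve_i,\al_j)\,\fb_j^{(r+s-1)},\\
[\eb_i^{(r)},\eb_i^{(s)}]=-\de_{im}\,\eb_{mm'}^{(r+s-1)},\qquad
[\fb_i^{(r)},\fb_i^{(s)}]=\de_{im}\,\fb_{m'm}^{(r+s-1)},\\
[\eb_m^{(r)},\eb_{mm'}^{(s)}]=[\fb_m^{(r)},\fb_{m'm}^{(s)}]=0.
\end{gathered}
\end{equation}
The Serre relations give
\begin{equation}\label{leadserre}
(\ad\eb_i^{(1)})^{1+c_{ij}}\,\eb_j^{(s)}=(\ad\fb_i^{(1)})^{1+c_{ij}}\,\fb_j^{(s)}=0
\qquad\text{for}\quad i\ne j.
\end{equation}

Let $L^0$ be the span of the $\hb_i^{(r)}$, and let $L^+$ and $L^-$ be the Lie subalgebras
generated by the $\eb_i^{(r)}$ and by the $\fb_i^{(r)}$, respectively. By \eqref{lead}
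these three families generate $L$, and $L^-+L^0+L^+$ is stable under brackets with them.
Hence $L=L^-+L^0+L^+$. In particular, $L$ and its ideal $K$ are direct sums of weight
spaces $L_\la$ and $K_\la$, on which $\ad\hb_p^{(1)}$ acts by $(\ve_p,\la)$. Write
$\la=\sum_p\la_p\ve_p=(\la_1,\dots,\la_m)$.

\paragraph{The weights of the kernel.}
The set $\Omega=\{\la\mid K_\la\ne0\}$ has three properties.

\smallskip
(a) \emph{For $\la\in\Omega$, the partial sums $\la_1+\dots+\la_p$ are all nonnegative or
all nonpositive.} Indeed, they are the coordinates of $\la$ in the basis of simple roots,
and $L=L^-+L^0+L^+$.

\smallskip
(b) \emph{No multiple of a simple root, including zero, belongs to $\Omega$.} We have
$L_0=L^0$. For $d>0$ the space $L_{d\al_i}$ lies in the Lie subalgebra generated by the
$\eb_i^{(r)}$ with this fixed $i$. By \eqref{lead}, this subalgebra is spanned by the
$\eb_i^{(r)}$ and, when $i=m$, the $\eb_{mm'}^{(r)}$. The case $d<0$ is the same. So each
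$L_{d\al_i}$ lies in the span of the barred generators, on which $\gr\varphi$ is injective.

\smallskip
(c) \emph{The set $\Omega$ is stable under permutations and sign changes of the
coordinates.} Fix $i$ and put $e=\eb_i^{(1)}$, $f=\fb_i^{(1)}$. Define even elements of $L$
by $(\xi,\eta)=(e,f)$ if $i<m$, and by $(\xi,\eta)=(e^2,-f^2)$ if $i=m$. In the latter case
\eqref{lead} gives $[e^2,f]=e$, so that $[\xi,\eta]=-[e,f]$. Thus $[\xi,\eta]$ acts on
$L_\la$ by $\la_i-\la_{i+1}$ if $i<m$, and by $\la_m$ if $i=m$. In both cases
$\xi,[\xi,\eta],\eta$ form an $\mathfrak{sl}_2$-triple. By \eqref{lead} and
\eqref{leadserre}, each of $\hb_j^{(s)},\eb_j^{(s)},\fb_j^{(s)}$ is killed by a power of
$\ad e$ and by a power of $\ad f$. Hence the even derivations $\ad\xi$ and $\ad\eta$ are
locally nilpotent on $L$. The automorphism
\[
\exp(\ad\xi)\exp(-\ad\eta)\exp(\ad\xi)
\]
preserves the ideal $K$ and acts on weights by the reflection attached to the triple. This
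reflection interchanges $\la_i$ and $\la_{i+1}$ if $i<m$, and changes the sign of $\la_m$
if $i=m$. This proves (c).

\smallskip
Suppose that $\Omega$ is nonempty. By (c) it contains a weight with
$\la_1\geqslant\dots\geqslant\la_m\geqslant0$. By (b) and (c), this weight has at least two
nonzero coordinates, since $\al_m=\ve_m$. So $m\geqslant2$ and $\la_2>0$. The weight
\[
(\la_2,-\la_1,-\la_3,\dots,-\la_m)\in\Omega
\]
has a positive first coordinate, so by (a) the sum of its coordinates is nonnegative. This
forces $\la_1=\la_2$ and $\la_3=\dots=\la_m=0$. The displayed weight is then $\la_1\al_1$,
contradicting (b). Therefore $K=0$, and Theorem~\ref{thm:main} is proved. \qed

\medskip
The argument of this subsection used only \eqref{lead} and \eqref{leadserre}, so it also
proves the following.

\begin{cor}\label{cor:short}
Theorem~\ref{thm:main} remains true if relations \eqref{eiej} and \eqref{extra} are omitted
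and \eqref{serre} is replaced by
\[
(\ad e_i^{(1)})^{1+c_{ij}}\,e_j(v)=(\ad f_i^{(1)})^{1+c_{ij}}\,f_j(v)=0
\qquad\text{for}\quad i\ne j.
\]
\end{cor}

\end{document}
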